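\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{QUE}{Question}
\theoremstyle{remark}
\newtheorem{EX}[THM]{Example}
\newtheorem*{REM}{Remark}
\theoremstyle{definition}
\newtheorem{DEFN}[THM]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\ord{\operatorname{ord}}
\newcommand\abs[1]{\lvert #1\rvert}

\begin{document}
\title[Surface quotients of Bourdon's buildings]{Genera of surface quotients of Bourdon's buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futer and Thomas posed the problem of deciding when Bourdon's building $I_{p,v}$ has a uniform lattice whose quotient is a closed orientable surface of genus $g$. We solve this problem for every building in all sufficiently large genera. The answer is governed by multiplicative orders modulo the largest prime factor of $v$. We also determine the pairs $(p,g)$ that occur for at least one odd $v$. The obstruction comes from a perfect matching in the dual graph of the surface, the lattices come from a surgery on labeled maps, and a rigidity property of multiplicative functions shows exactly when the obstruction is present.
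\end{abstract}
\maketitle

\section{Introduction}
For $p\ge5$ and $v\ge2$, \emph{Bourdon's building} $I_{p,v}$ is the unique simply connected polygonal complex whose faces are regular right-angled hyperbolic $p$-gons and whose vertex links are complete bipartite graphs $K_{v,v}$~\cite{Bourdon}. A \emph{uniform lattice} is a subgroup of $\aut(I_{p,v})$ acting cocompactly with finite cell stabilizers. By a \emph{tessellation} we mean a closed connected oriented surface tiled by regular right-angled hyperbolic $p$-gons, with four corners at each vertex. We call a triple $(p,v,g)$ \emph{realizable} if some uniform lattice acts on $I_{p,v}$ without inversions and has a tessellation of genus $g$ as its quotient. By Euler's formula, such a tessellation has
\[
F=\frac{8(g-1)}{p-4}
\]
faces. We assume throughout that $F$ is a positive integer.

Each apartment of $I_{p,v}$ is a hyperbolic plane and has many surface quotients. Our subject is the corresponding question for the whole building.

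\begin{QUE}[Futer and Thomas~\cite{FT}]\label{que:main}
Which triples $(p,v,g)$ are realizable?
\end{QUE}

Futer and Thomas proved the following.
\begin{enumerate}
\item\label{known:even} The triple is realizable if $v$ is even.
\item\label{known:four} The triple is realizable if $4\mid F$.
\item The triple is realizable if $F$ is composite and $v$ is a multiple of $(b+1)(b^2+1)$ for an even number $b\ge2$.
\item The triple is not realizable if $F$ is odd and $v$ belongs to one of two infinite families, which include the odd prime powers. It is not realizable if $4\nmid F$ and $v=3$.
\end{enumerate}
Lee~\cite{Lee} extended their sufficient conditions to right-angled buildings of nonconstant thickness.

What is left is the case where $v$ is odd and $4\nmid F$. Futer and Thomas traced the difficulty to two open questions, one in number theory and one about tessellations. In the second, the \emph{geodesics} of a tessellation are the closed geodesics that make up its $1$-skeleton, with arbitrary orientations.

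\begin{QUE}[\cite{FT}]\label{que:two}
\leavevmode
\begin{enumerate}[(a)]
\item For which odd $v$ does the equation $k_1\cdots k_m=(v-k_1)\cdots(v-k_m)$ have a solution in integers $0<k_i<v$ with $m$ odd?
\item For which $p$ and $g$ is there a tessellation of genus $g$ whose geodesics $h_1,\ldots,h_n$ satisfy $\sum c_i[h_i]=0$ in homology for some integers $c_i$, all nonzero?
\end{enumerate}
\end{QUE}

We answer both parts. Let $v\ge3$ be odd, let $P$ be its largest prime factor, and write $v=P^au$ with $P\nmid u$. We say that $v$ is \emph{exceptional} if $u<P$ and
\[
\frac{k}{k-u}\quad\text{has odd order in $(\Z/P\Z)^\times$ for every integer $0<k<u$.}
\]
Odd prime powers are exceptional, and the only other exceptional numbers below $100$ are $33$ and $57$. Theorem~\ref{thm:relation} shows that the equation in Question~\ref{que:two}(a) is solvable precisely when $v$ is not exceptional. The same condition decides Question~\ref{que:main} in large genus.

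\begin{THM}\label{thm:main 1}
Let $v\ge3$ be odd.
\begin{enumerate}[(i)]
\item If $v$ is exceptional, then $(p,v,g)$ is realizable if and only if $4\mid F$.
\item If $v$ is not exceptional, then there is a number $F_0$, depending only on $v$, such that $(p,v,g)$ is realizable whenever $F\ge F_0$.
\item For all odd $v$ outside a set of density zero, $(p,v,g)$ is realizable whenever $F\ge4$ and $F\notin\{5,7,11\}$.
\end{enumerate}
\end{THM}

Together with (\ref{known:even}), this determines for every building all but finitely many of the genera that occur. We give an explicit $F_0$, and show that it cannot be chosen independently of $v$. Some values of $F$ below $F_0$ remain undecided; they are listed in Section~\ref{sec:final}.

The next theorem answers Question~\ref{que:two}(b). The equivalence of (2) and (3) in it is due to Futer and Thomas.

\begin{THM}\label{thm:main 2}
For given $p$ and $g$, the following are equivalent.
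\begin{enumerate}[(1)]
\item $F\ge4$.
\item Some tessellation of genus $g$ by $p$-gons satisfies the condition of Question~\ref{que:two}(b).
\item The triple $(p,v,g)$ is realizable for some odd $v\ge3$.
\end{enumerate}
\end{THM}

The proofs are arranged as follows. In Section~\ref{sec:lattice} we pass between lattices and labelings of the faces of a tessellation, and we prove that a realizable triple with $4\nmid F$ yields a solution of the equation in Question~\ref{que:two}(a). In Section~\ref{sec:maps} we introduce a surgery on labeled maps and use it to turn any solution into lattices of all large genera. In Section~\ref{sec:relation} we determine when there is a solution and deduce Theorem~\ref{thm:main 1}; part (iii) uses the theorem of Maier and Tenenbaum~\cite{MT} on close divisors. In Section~\ref{sec:small} we build tessellations with $5$, $7$ and $11$ faces and deduce Theorem~\ref{thm:main 2}.

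\section{Lattices and Odd Relations}\label{sec:lattice}
From now on $v\ge3$ is odd. Put
\[
R_v=\Bigl\{\frac{k}{v-k} : k=1,2,\ldots,v-1\Bigr\}.
\]
This set is closed under inverses and does not contain $1$. If $d>1$ divides $v$, then $R_d\subseteq R_v$.

\begin{DEFN}
An \emph{odd relation} for $v$ is a list $r_1,\ldots,r_m$ of elements of $R_v$, with repetitions allowed, such that $m$ is odd and $r_1\cdots r_m=1$. We write $m(v)$ for the least length of an odd relation, and $m(v)=\infty$ if there is none.
\end{DEFN}

Thus $m(v)\ge3$, and Question~\ref{que:two}(a) asks when $m(v)$ is finite.

\subsection{From a lattice to an odd relation}
The first lemma is a form of the thickness, parallel transport and unimodularity conditions of~\cite[Section~4]{FT}. We include the short proof.

\begin{LEM}\label{lem:weight}
Suppose that a tessellation $Y$ is the quotient of $I_{p,v}$ by a uniform lattice $\Gamma$ acting without inversions. Then there is a positive function $w$ on the faces of $Y$ with the following properties.
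\begin{enumerate}[(i)]
\item If $A$ and $B$ are the faces on the two sides of an edge, then $w(A)/w(B)\in R_v$.
\item If $A_1,A_2,A_3,A_4$ are the faces at the corners of a vertex, in cyclic order, then $w(A_1)w(A_3)=w(A_2)w(A_4)$.
\end{enumerate}
\end{LEM}

\begin{proof}
Let $1/w(A)$ be the order of the stabilizer of a face of $I_{p,v}$ lying over $A$. Fix a vertex of $Y$, and let $G$ be the stabilizer of a vertex above it. The quotient of the link $K_{v,v}$ by $G$ is a $4$-cycle. Let $O_1,\ldots,O_4$ be the $G$-orbits of vertices of $K_{v,v}$, numbered modulo $4$ so that the corner of $A_i$ joins the images of $O_i$ and $O_{i+1}$. Put $k_i=\abs{O_i}$.

A connected bipartite graph has only one bipartition, so the two sides of $K_{v,v}$ are $O_1\cup O_3$ and $O_2\cup O_4$. Hence $k_1+k_3=k_2+k_4=v$. The $k_ik_{i+1}$ edges between $O_i$ and $O_{i+1}$ form one $G$-orbit. As there are no inversions, the stabilizer of such an edge is the stabilizer of the corresponding face. Therefore
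\[
w(A_i)=\frac{k_ik_{i+1}}{\abs{G}}.
\]
This gives (ii). It also gives $w(A_i)/w(A_{i-1})=k_{i+1}/k_{i-1}\in R_v$, which is (i).
\end{proof}

\begin{PROP}\label{prop:necessary}
If $(p,v,g)$ is realizable and $4\nmid F$, then $m(v)\le F$.
\end{PROP}

\begin{proof}
Take $Y$ and $w$ as in Lemma~\ref{lem:weight}. The dual graph $D$ of $Y$ is a $p$-regular multigraph with $F$ vertices. If $D$ has an odd cycle, then the ratios of consecutive values of $w$ along it form an odd relation of length at most $F$.

Suppose instead that $D$ is bipartite, with classes $\mathcal A$ and $\mathcal B$. By K\H{o}nig's theorem, a regular bipartite multigraph of positive degree has a perfect matching. So we can write $\mathcal A=\{A_1,\ldots,A_n\}$ and $\mathcal B=\{B_1,\ldots,B_n\}$ with $A_i$ adjacent to $B_i$. Here $n=F/2$ is odd.

The corners at a vertex of $Y$ alternate between $\mathcal A$ and $\mathcal B$. We multiply the equations of Lemma~\ref{lem:weight}(ii) over all vertices, always placing the faces of $\mathcal A$ on the left. Every face has $p$ corners, so
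\[
\prod_{i=1}^n w(A_i)^p=\prod_{i=1}^n w(B_i)^p.
\]
Since $w$ is positive, we may take $p$-th roots. The ratios $w(A_i)/w(B_i)$ then form an odd relation of length $F/2$.
\end{proof}

\subsection{From a labeling to a lattice}
We will use the following criterion. It rests on the developability of nonpositively curved complexes of groups~\cite{BH} and on the uniqueness of $I_{p,v}$.

\begin{THM}[{\cite[Section~2.3 and Corollary~3.3]{FT}}]\label{thm:complex}
Consider a simple complex of finite groups over a tessellation $Y$. At a vertex with group $V$, let $E_1,\ldots,E_4\le V$ be the edge groups in cyclic order, and let $H_i$ be the face group at the corner between $E_i$ and $E_{i+1}$. Suppose that at every vertex we have
\[
E_iE_{i+1}=V,\qquad E_i\cap E_{i+1}=H_i,\qquad [V:E_i]+[V:E_{i+2}]=v
\]
for all $i$ modulo $4$. Then the fundamental group of this complex of groups acts on $I_{p,v}$ without inversions, with finite cell stabilizers and with quotient $Y$.
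\end{THM}

The action need not be faithful, but its image in $\aut(I_{p,v})$ is a uniform lattice with the same quotient.

When the faces of a tessellation carry labels, the \emph{type} of a vertex is the cyclic sequence of the labels at its four corners, up to reversal. A \emph{$v$-rectangle} is a type of the form
\[
\bigl((x,y),\,(x',y),\,(x',y'),\,(x,y')\bigr),
\]
where $x,x',y,y'$ are positive rationals with $x'/x\in R_v$ and $y'/y\in R_v$.

\begin{LEM}\label{lem:lattice}
Suppose that the faces of a tessellation of genus $g$ by $p$-gons can be labeled so that the type of every vertex is a $v$-rectangle. Then $(p,v,g)$ is realizable.
\end{LEM}

\begin{proof}
After scaling, we may assume that all labels are pairs of positive integers. For positive integers $x,x'$ with $x'/x=k/(v-k)$, put
\[
e(x,x')=kx=(v-k)x'=\frac{vxx'}{x+x'}.
\]
This number is symmetric in $x$ and $x'$, is a multiple of both, and satisfies
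\begin{equation}\label{eq:index}
\frac{e(x,x')}{x}+\frac{e(x,x')}{x'}=v.
\end{equation}

Let $\mu_n\le\C^\times$ be the group of $n$-th roots of unity. Since $1\notin R_v$, the labels on the two sides of an edge differ in exactly one coordinate. We assign subgroups of $\C^\times\times\C^\times$ to the cells:
\begin{itemize}
\item $\mu_x\times\mu_y$ to a face labeled $(x,y)$;
\item $\mu_{e(x,x')}\times\mu_y$ to an edge between the labels $(x,y)$ and $(x',y)$;
\item $\mu_x\times\mu_{e(y,y')}$ to an edge between the labels $(x,y)$ and $(x,y')$;
\item $\mu_{e(x,x')}\times\mu_{e(y,y')}$ to a vertex whose type is the $v$-rectangle displayed above.
\end{itemize}
With the inclusion maps, these form a simple complex of groups. The first two conditions of Theorem~\ref{thm:complex} hold coordinate by coordinate, and the third is \eqref{eq:index}.
\end{proof}

\begin{REM}
In each coordinate, this is the assignment of cyclic groups to a unimodular edge-indexed graph used by Bass and Kulkarni~\cite{BK}. Two coordinates are needed so that the two geodesics through a vertex contribute independent factors to its group.
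\end{REM}

\section{Surgery on Labeled Maps}\label{sec:maps}
It is easy to find a surface with the vertex types required by Lemma~\ref{lem:lattice}. The task is to have exactly $F$ faces, each with exactly $p$ sides. We therefore allow faces of all sizes and adjust them afterwards.

\subsection{Terminology on maps}
A \emph{map} is a closed oriented surface, possibly disconnected, with a cellularly embedded $4$-regular graph. Loops and parallel edges are allowed. The \emph{size} of a face is its number of corners. A connected map with $F$ faces, all of size $p$, becomes a tessellation of genus $g$ when each face is given the metric of a regular right-angled $p$-gon.

A \emph{labeled map} is a map with a label on each face such that the labels on the two sides of every edge are different. Types of vertices are defined as before. We write $A|B$ for an edge with the face $A$ on one side and the face $B$ on the other.

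The basic operation is the usual exchange of two edges in a ribbon graph. Let $e=A|B$ and $e'=A'|B'$ be edges of a labeled map. Assume that $A$ and $A'$ are distinct faces with the same label, and that so are $B$ and $B'$. Orient $e$ and $e'$ so that $A$ and $A'$ lie on the left. Cut both edges at their midpoints. Then join the first half of $e$ to the second half of $e'$, and the first half of $e'$ to the second half of $e$. Keeping the cyclic order at each vertex, we obtain a new ribbon graph and hence a new map. We call this a \emph{switch} of $e$ and $e'$.

\begin{LEM}\label{lem:switch}
A switch merges $A$ with $A'$ and $B$ with $B'$, adding their sizes, and leaves the other faces unchanged. The result is a labeled map in which every vertex keeps its type and adjacent faces remain adjacent. The components that contained $e$ and $e'$ form one component afterwards.
\end{LEM}

\begin{proof}
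The faces $A,A',B,B'$ are pairwise distinct. In the new ribbon graph, follow the boundary of $A$ up to the middle of $e$. The walk continues from the middle of $e'$, goes once around $A'$, and then returns to the boundary of $A$ at the middle of $e$. So the corners of $A$ and $A'$ now belong to one face. The same holds for $B$ and $B'$, and no other boundary walk meets $e$ or $e'$. Every corner can therefore keep its label. Both new edges separate the two merged faces, and all old edges other than $e$ and $e'$ survive. Finally, the ends of $e$ and $e'$ all lie on one boundary walk, so they lie in one component.
\end{proof}

Let $S(a,b,c,d)$ be the sphere divided by four meridians into four bigons, labeled $a,b,c,d$ in cyclic order, where cyclically consecutive labels differ. It has two vertices, both of type $(a,b,c,d)$. Let $M$ be a connected labeled map with an edge $A|B$, where $A$ and $B$ have labels $a$ and $b$.
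\begin{itemize}
\item To \emph{append} $S(a,b,c,d)$ along $A|B$ is to switch this edge with the edge of the sphere between the labels $a$ and $b$. The sizes of $A$ and $B$ grow by $2$, and there are two new adjacent faces of size $2$, labeled $c$ and $d$.
\item Suppose that $M$ also has an edge $C|D$, where $C$ and $D$ have labels $c$ and $d$. To \emph{insert} $S(a,b,c,d)$ along $A|B$ and $C|D$ is to append it along $A|B$, and then to switch an edge $C|D$ with the edge between the two new faces. The number of faces is then the same as in $M$. Each face grows by $2$ for each of its occurrences in the list $A,B,C,D$.
\end{itemize}
In both cases the result is connected and contains the edges of the sphere between the labels $b,c$ and between the labels $d,a$.

\subsection{Adjusting the number and the size of the faces}

\begin{LEM}\label{lem:four}
Let $p\ge4$ be even. Let $M$ be a labeled map with $n$ faces, all of size $p$, obtained from a connected labeled map by inserting a sphere. Then for every $j\ge0$ there is a connected labeled map with $n+4j$ faces, all of size $p$, whose vertex types all occur in $M$.
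\end{LEM}

\begin{proof}
Say that $M$ is obtained from $M_0$ by inserting $S=S(a,b,c,d)$ along $A|B$ and $C|D$. We go back to $M_0$ and do the following instead.
\begin{enumerate}
\item Append $S$ along $A|B$, creating faces $C'$ and $D'$.
\item Append $S$ along $C'|D'$, creating faces $A'$ and $B'$.
\item Insert $p/2-2$ copies of $S$ along $A'|B'$ and $C'|D'$.
\item Insert $S$ along $A'|B'$ and $C|D$.
\end{enumerate}
The faces of $M_0$ end with the sizes that they have in $M$. Each of the four new faces has size $2+2+2(p/2-2)=p$. The last step is an insertion, so we may repeat the process.
\end{proof}

\begin{PROP}\label{prop:sufficient}
Suppose that $m=m(v)$ is finite. Then $(p,v,g)$ is realizable in each of the following cases:
\begin{enumerate}[(i)]
\item $F\equiv2\pmod4$ and $F\ge2m$;
\item $F\equiv1\pmod4$ and $F\ge m^2$;
\item $F\equiv3\pmod4$ and $F\ge m(m+2)$.
\end{enumerate}
\end{PROP}

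\begin{proof}
Let $(s,t)$ be $(2,m)$, $(m,m)$ or $(m,m+2)$ in the three cases. Then $F\ge st$ and $F\equiv st\pmod 4$. Since $8$ divides $(p-4)F$, the positive integer $p-4$ is divisible by $4$ in case (i) and by $8$ in the other cases.

For each $n\in\{2,m,m+2\}$ there are $n$ elements of $R_v$ with product $1$: use a pair $r,r^{-1}$, a shortest odd relation, or both. Taking partial products, we get cyclic sequences $(x_i)_{i\in\Z/s\Z}$ and $(y_j)_{j\in\Z/t\Z}$ of positive rationals whose consecutive ratios lie in $R_v$. Divide a torus into an $s\times t$ grid of squares $A_{i,j}$, and label $A_{i,j}$ by $(x_i,y_j)$. Every vertex type is a $v$-rectangle.

Let $S_{i,j}$ be the sphere carrying the labels of
\[
A_{i,j},\quad A_{i+1,j},\quad A_{i+1,j+1},\quad A_{i,j+1}.
\]
It can be inserted along $A_{i,j}|A_{i+1,j}$ and $A_{i+1,j+1}|A_{i,j+1}$, as often as we wish. Inserting every $S_{i,j}$ once increases the size of every face by $8$. If $s=2$, then inserting only the spheres $S_{0,j}$, once each, increases the size of every face by $4$. After one or more such rounds, all $st$ faces have size $p$.

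Lemma~\ref{lem:four} now gives a connected labeled map with $F$ faces of size $p$ whose vertex types are $v$-rectangles. We conclude by Lemma~\ref{lem:lattice}.
\end{proof}

Combining this with the known case $4\mid F$, we obtain:

\begin{COR}\label{cor:three}
If $m(v)=3$, then $(p,v,g)$ is realizable whenever $F\ge4$ and $F\notin\{5,7,11\}$.\qed
\end{COR}

\section{Exceptional Numbers and Proof of Theorem~\ref{thm:main 1}}\label{sec:relation}
Propositions~\ref{prop:necessary} and~\ref{prop:sufficient} reduce Theorem~\ref{thm:main 1} to two statements about $m(v)$.

\begin{THM}\label{thm:relation}
An odd number $v\ge3$ has no odd relation if and only if it is exceptional.
\end{THM}

\begin{THM}\label{thm:density}
We have $m(v)=3$ for all odd $v$ outside a set of density zero.
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:main 1}, given these two theorems]
Triples with $4\mid F$ are realizable by result~(\ref{known:four}) of the introduction. If $v$ is exceptional, then $m(v)=\infty$, and Proposition~\ref{prop:necessary} excludes all other triples. If $v$ is not exceptional, then $m(v)$ is finite, and Proposition~\ref{prop:sufficient} gives (ii) with $F_0=m(v)(m(v)+2)$. Part (iii) follows from Theorem~\ref{thm:density} and Corollary~\ref{cor:three}.
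\end{proof}

\subsection{A lemma on multiplicative functions}
Mangerel~\cite{Mangerel} showed that if the Liouville function $\lambda$ makes $\lambda(k)\lambda(N-k)$ constant for $0<k<N$, where $N$ is an odd prime power, then $\lambda$ agrees with a Legendre symbol on the integers below $N$ that are coprime to $N$. Related rigidity arguments of Meng are described in~\cite{TY}. We need a statement of this kind for complex values and for arbitrary odd $N$. Like Mangerel, we first prove a dilation identity; our proof of it uses Dirichlet's box principle.

\begin{LEM}\label{lem:character}
Let $N\ge3$ be odd, with largest prime factor $Q$. Let $\phi\colon\Q^\times\to\C^\times$ be a homomorphism such that $\phi(k)=\phi(k-N)$ for all integers $0<k<N$. Then there is a character $\chi$ of $(\Z/Q\Z)^\times$ such that $\phi(k)=\chi(k)$ for all integers $k$ with $\abs k<N$ and $Q\nmid k$.
\end{LEM}

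\begin{proof}
By the hypothesis, there is a function $\Phi$ on the nonzero classes of $\Z/N\Z$ such that $\Phi(y)=\phi(y)$ whenever $0<\abs y<N$. Write $\ord(x)$ for the additive order of $x$ in $\Z/N\Z$. We claim that
\begin{equation}\label{eq:dilation}
\Phi(nx)=\phi(n)\Phi(x)\qquad\text{if $1\le n\le Q$ and $Q\mid\ord(nx)$.}
\end{equation}

We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$. Since $Q$ divides $\ord(x)$, the points $0,x,\ldots,(n-1)x$ of the circle $\R/N\Z$ are distinct. They are not equally spaced, for otherwise $nx\equiv0\pmod N$. So two of them are at distance less than $N/n$. Hence there are integers $j$ and $y$ with
\[
1\le j<n,\qquad y\equiv jx\pmod N,\qquad 0<\abs{y}<N/n.
\]
As $j<Q$, the prime $Q$ divides both $\ord(jx)$ and $\ord(jnx)$. We may thus apply the induction hypothesis to the pairs $(j,nx)$ and $(j,x)$. Using $0<\abs{ny}<N$, we get
\[
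\phi(j)\Phi(nx)=\Phi(jnx)=\phi(ny)=\phi(n)\Phi(jx)=\phi(n)\phi(j)\Phi(x).
\]
This proves \eqref{eq:dilation}.

Let $M=N/Q$, and let $x$ be an integer not divisible by $Q$. Then $\ord(Mx)=Q$, and so $Q\mid\ord(M'x)$ for every divisor $M'$ of $M$. The prime factors of $M$ are at most $Q$. Applying \eqref{eq:dilation} to them one at a time gives
\[
\Phi(Mx)=\phi(M)\Phi(x).
\]
The class of $Mx$ modulo $N$ depends only on the class of $x$ modulo $Q$. So $\chi(x)=\Phi(x)$ is a well-defined function on $(\Z/Q\Z)^\times$. For $1\le n<Q$, equation \eqref{eq:dilation} reads $\chi(nx)=\chi(n)\chi(x)$. Therefore $\chi$ is a character.
\end{proof}

\subsection{Numbers without odd relations}

\begin{proof}[Proof of Theorem~\ref{thm:relation}]
Write $v=P^au$ as in the introduction. Let $\theta\colon\Q^\times\to(\Z/P\Z)^\times$ be the homomorphism that removes all factors $P$ from a rational number and then reduces it modulo $P$. Let $r=k/(v-k)\in R_v$. If $k=P^ik'$ with $i<a$ and $P\nmid k'$, then $r=k'/(P^{a-i}u-k')$. Hence
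\begin{equation}\label{eq:theta}
\theta(r)=-1\quad\text{if }P^a\nmid k,\qquad\text{and}\qquad r=\frac{k'}{u-k'}\quad\text{if }k=P^ak'.
\end{equation}

Suppose that $v$ is exceptional. By \eqref{eq:theta}, the element $-\theta(r)$ has odd order for every $r\in R_v$. If $r_1\cdots r_m=1$ with all $r_i\in R_v$, then $(-1)^m=\prod(-\theta(r_i))$ has odd order, so $m$ is even.

Conversely, suppose that $v$ has no odd relation. Since $R_v$ is closed under inverses, there is a homomorphism from the group $\langle R_v\rangle$ to $\{\pm1\}$ sending every element of $R_v$ to $-1$. Extend it to $\{\pm1\}\times\langle R_v\rangle$ by sending $-1$ to $-1$. As $\C^\times$ is divisible, it extends further to a homomorphism $\phi\colon\Q^\times\to\C^\times$. For each divisor $N>1$ of $v$ we have $R_N\subseteq R_v$, and therefore
\begin{equation}\label{eq:divisor}
\phi(k)=-\phi(N-k)=\phi(k-N)\qquad\text{for }0<k<N.
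\end{equation}

We first show that $u<P$. Otherwise $u>P$. Let $Q<P$ be the largest prime factor of $u$, and choose $0<k<Q$ with $2k\equiv P\pmod Q$. The integers $k$ and $P-k$ lie strictly between $0$ and $u$ and have the same nonzero residue modulo $Q$. Lemma~\ref{lem:character} for $N=u$ gives $\phi(k)=\phi(P-k)$. This contradicts \eqref{eq:divisor} for $N=P$.

Now let $\chi$ be the character given by Lemma~\ref{lem:character} for $N=P$. We have $\chi(-1)=-1$. So the kernel of $\chi$ misses the only element of order two in $(\Z/P\Z)^\times$, and has odd order. For $0<k<u$, equation \eqref{eq:divisor} for $N=u$ gives $\chi(k)=\chi(k-u)$. Thus $k/(k-u)$ lies in the kernel, and $v$ is exceptional.
\end{proof}

\subsection{Relations of length three}

\begin{LEM}\label{lem:close}
If $v$ has divisors $d$ and $d'$ with $d<d'<3d$ and $d\not\equiv d'\pmod4$, then $m(v)=3$.
\end{LEM}

\begin{proof}
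Consider the positive integers
\[
x=\frac{d'-d}2,\qquad y=\frac{d'+d}2,\qquad z=\frac{3d-d'}2.
\]
Since $d$ and $d'$ are odd and incongruent modulo $4$, both $y$ and $z=2d-y$ are even. We have $x+y=d'$, $y/2+z/2=d$ and $z+x=d$. So $x/y$, $y/z$ and $z/x$ belong to $R_v$, and their product is $1$.
\end{proof}

For example, $m(15)=3$. To see that the lemma applies to almost every $v$, we use two classical results. Let $\Delta(n)$ be the largest number of divisors of $n$ in an interval of the form $(x,\mathrm ex]$.
\begin{itemize}
\item (Maier and Tenenbaum~\cite{MT}.) For every $k$, the integers $n$ with $\Delta(n)\ge k$ have density one.
\item (Davenport and Erd\H{o}s~\cite{DE}.) Let $\mathcal M$ be a set of positive integers closed under taking multiples. Its lower density is the supremum, over finite subsets $\mathcal S\subseteq\mathcal M$, of the density of the integers with a divisor in $\mathcal S$.
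\end{itemize}
The first result supplies close divisors. It remains to control their residues modulo $4$.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $\mathbf n=\prod_\ell \ell^{e_\ell}$ be a random formal product over all primes, where the exponents are independent and $e_\ell\ge j$ with probability $\ell^{-j}$. A positive integer $d$ divides $\mathbf n$ with probability $1/d$. By inclusion--exclusion and the Davenport--Erd\H{o}s theorem, the lower density of a set $\mathcal M$ as above is the probability that $\mathbf n$ has a divisor in $\mathcal M$.

By the theorem of Maier and Tenenbaum, it follows that almost surely $\mathbf n$ has, for every $k$, at least $k$ divisors in some interval $(x,\mathrm ex]$. By Lemma~\ref{lem:close}, it suffices to show that almost surely $\mathbf n$ has odd divisors $d<d'<3d$ with $d\not\equiv d'\pmod4$.

Let $\alpha_i$ and $\beta_i$ be the $i$-th primes congruent to $1$ and to $3$ modulo $4$, and put $\delta_i=\abs{\log(\alpha_i/\beta_i)}$. The prime number theorem in progressions, with its classical error term, gives $\delta_i=O(1/\log\alpha_i)$. Hence $\sum_i\delta_i(1/\alpha_i+1/\beta_i)$ converges.

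Let $I$ be the set of indices $i$ for which exactly one of $\alpha_i,\beta_i$ divides $\mathbf n$, and call that prime $\ell_i$. Almost surely $\sum_{i\in I}\delta_i$ is finite, since its expectation is finite. By the Borel--Cantelli lemma, almost surely only finitely many exponents $e_\ell$ exceed $1$, and only finitely many products $\alpha_i\beta_i$ divide $\mathbf n$. So for every sufficiently large $i_0$ we have
\[
\mathbf n=n_0\prod_{i\in I,\ i>i_0}\ell_i
\qquad\text{and}\qquad
\sum_{i\in I,\ i>i_0}\delta_i<\log3-1,
\]
where $n_0$ is an integer coprime to these primes $\ell_i$.

Choose an interval $(x,\mathrm ex]$ containing more divisors of $\mathbf n$ than $n_0$ has. Two of them have the same greatest common divisor with $n_0$. After canceling common factors, we get disjoint finite sets $J,J'\subseteq I$ of indices greater than $i_0$, not both empty, such that
\[
\Bigl\lvert\,\sum_{i\in J}\log\ell_i-\sum_{i\in J'}\log\ell_i\Bigr\rvert<1.
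\]
By the choice of $i_0$, the left side stays below $\log3$ for \emph{every} choice of the primes $\ell_i\in\{\alpha_i,\beta_i\}$. Call a pair $(J,J')$ of disjoint finite sets, not both empty, \emph{close} if it has this last property. This notion does not depend on $\mathbf n$. Since $i_0$ can be taken arbitrarily large, $I$ almost surely contains infinitely many close pairs with pairwise disjoint unions $J\cup J'$.

Condition on $I$, and fix such a sequence of close pairs. The primes $\ell_i$ for $i\in I$ are conditionally independent, and the odds of $\ell_i=\alpha_i$ against $\ell_i=\beta_i$ are $\beta_i-1$ to $\alpha_i-1$. These odds tend to $1$. So for all but finitely many of our pairs, with probability at least $1/3$ an odd number of the indices $i\in J\cup J'$ have $\ell_i=\beta_i$. These events are independent, and hence almost surely one of them occurs. For that pair, $\prod_{i\in J}\ell_i$ and $\prod_{i\in J'}\ell_i$ are odd divisors of $\mathbf n$, they are incongruent modulo $4$, and their ratio lies strictly between $1/3$ and $3$.
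\end{proof}

\section{Proof of Theorem~\ref{thm:main 2}}\label{sec:small}
The equivalence of (2) and (3) follows from a theorem of Futer and Thomas.

\begin{THM}[{\cite[Theorem~1.4(1)]{FT}}]\label{thm:homology}
Let $Y$ be a tessellation with geodesics $h_1,\ldots,h_n$. There are integers $c_i\ne0$ with $\sum c_i[h_i]=0$ if and only if, for some odd $v\ge3$, the tessellation $Y$ is the quotient of $I_{p,v}$ by a uniform lattice acting without inversions.
\end{THM}

\subsection{Height functions}
A \emph{height function} on a map is a labeling by integers, different on the two sides of each edge, such that every vertex type $(a,b,c,d)$ satisfies $a+c=b+d$.

\begin{LEM}\label{lem:height}
A tessellation satisfies the condition of Question~\ref{que:two}(b) if and only if it has a height function. In that case it has at least four faces.
\end{LEM}

\begin{proof}
Regard an integer labeling as a cellular $2$-chain. The coefficient of an oriented edge in its boundary is the label on the left minus the label on the right. At a vertex of type $(a,b,c,d)$, the equation $a+c=b+d$ says exactly that this coefficient does not change when we continue straight through the vertex. So height functions are the $2$-chains with boundary $\sum c_ih_i$, where every $c_i$ is nonzero. This proves the first statement.

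The labels at a vertex have the form $a,\ a+s,\ a+s+t,\ a+t$ with $s,t\ne0$. The largest and the smallest of these four numbers occur only once each. So at least three different labels occur at every vertex. If there were exactly three faces, then the face with the middle label would have two corners at every vertex, and the other faces would have one each. The faces would not have equal sizes.
\end{proof}

This proves that (2) implies (1). Since $m(15)=3$, Corollary~\ref{cor:three} shows that (1) implies (3) unless $F\in\{5,7,11\}$. In these three cases we verify (2) by hand.

\subsection{Five, seven and eleven faces}
As $F$ is odd, we have $p=8t+4$ for some $t\ge1$.

Let $E(a,b,c)$ be the sphere with a figure-eight drawn on it, with the two monogons labeled $a$ and $c$ and the remaining face, of size $2$, labeled $b$. Its only vertex has type $(a,b,c,b)$. Each of the five spheres
\begin{gather*}
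E_0=E(-4,0,4),\qquad E_+=E(0,2,4),\qquad E_-=E(0,-2,-4),\\
S_+=S(0,2,-2,-4),\qquad S_-=S(0,-2,2,4)
\end{gather*}
is labeled by a height function. We perform six switches on their disjoint union. In the table, and in the rest of this section, edges are named by the labels on their two sides.
\[
\begin{array}{c|cccccc}
\text{spheres}&E_+,S_+&E_+,S_-&E_-,S_-&E_-,S_+&E_0,S_+&E_0,S_-\\ \hline
\text{edges}&0|2&2|4&0|{-2}&{-2}|{-4}&0|{-4}&0|4
\end{array}
\]
No edge is used twice. For each label, the switches that involve it join all the spheres carrying it along a path:
\[
\begin{array}{r|l}
0&E_+,\ S_+,\ E_0,\ S_-,\ E_-\\
\pm2&S_\pm,\ E_\pm,\ S_\mp\\
\pm4&E_\pm,\ S_\mp,\ E_0
\end{array}
\]
A path has no cycles, so each switch merges two pairs of distinct faces, as Lemma~\ref{lem:switch} requires. We obtain a connected map $M_5$ with a height function and with five faces. The faces labeled $0$, $\pm2$ and $\pm4$ have sizes $8$, $6$ and $4$, respectively.

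For integers $a\neq\pm b$, let $T(a,b)$ denote the insertion of $S(a,b,-a,-b)$ along $a|b$ and ${-a}|{-b}$. This preserves the property of being labeled by a height function. It increases the sizes of the faces $\pm a$ and $\pm b$ by $2$, except that the face $0$ grows by $4$ when $b=0$.

\medskip\noindent\emph{Case $F=5$.}
The map $M_5$ has the edges needed for $T(4,0)$, $T(2,0)$ and $T(4,2)$. Apply them $t$, $t-1$ and $3t$ times, respectively. The sizes become
\[
\begin{array}{r|l}
0&8+4t+4(t-1)\\
\pm2&6+2(t-1)+6t\\
\pm4&4+2t+6t
\end{array}
\]
and each of these equals $8t+4$.

\medskip\noindent\emph{Case $F=7$.}
Append $S(4,2,-1,1)$ to $M_5$ along $4|2$. Then insert $S(-4,-2,1,-1)$ along ${-4}|{-2}$ and $1|{-1}$. The result has a height function and seven faces. Those labeled $0$, $\pm1$, $\pm2$ and $\pm4$ have sizes $8$, $4$, $8$ and $6$. There are now also edges $4|1$, ${-4}|{-1}$, $2|{-1}$ and ${-2}|1$.

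Apply $T(4,0)$, $T(4,2)$, $T(4,1)$ and $T(2,-1)$, respectively $2t-1$, $t-1$, $t+1$ and $3t-1$ times. The sizes become
\[
\begin{array}{r|l}
0&8+4(2t-1)\\
\pm1&4+2(t+1)+2(3t-1)\\
\pm2&8+2(t-1)+2(3t-1)\\
\pm4&6+2(2t-1)+2(t-1)+2(t+1)
\end{array}
\]
and again each equals $8t+4$.

\medskip\noindent\emph{Case $F=11$.}
The last step of the previous case was an insertion, so Lemma~\ref{lem:four} applies with $j=1$.

\medskip
In each case Lemma~\ref{lem:height} gives (2). The proof of Theorem~\ref{thm:main 2} is complete.\qed

\section{Final Remarks}\label{sec:final}
\subsection*{Dependence of the threshold on $v$}
By Theorem~\ref{thm:main 1}(iii), the value $F_0=12$ works for almost every odd $v$. No single value works for all non-exceptional $v$.

\begin{EX}
Let $v=3P$ for a prime $P\equiv7\pmod8$. Then $-2$ is a quadratic nonresidue modulo $P$, so it has even order and $v$ is not exceptional. By \eqref{eq:theta}, every $r\in R_v$ other than $2^{\pm1}$ has $\theta(r)=-1$.

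Consider an odd relation of length $m$. Let $n$ be the number of its terms other than $2^{\pm1}$, and let $2^j$ be the product of the remaining terms. Then $(-1)^n2^j\equiv1\pmod P$, the number $n+j$ is odd, and $\abs j\le m$. It follows that $j\ne0$, so $P\le2^m+1$. By Proposition~\ref{prop:necessary}, the triple $(p,3P,g)$ is not realizable when $4\nmid F$ and $F<\log_2(P-1)$.
\end{EX}

\subsection*{Small genus}
Suppose that $v$ is odd and not exceptional, and let $m=m(v)$. This number can be found by a finite search. The only triples $(p,v,g)$ that our results do not decide are those with $F\ge\max(m,4)$ and
\[
F<\begin{cases}
2m&\text{if }F\equiv2\pmod4,\\
m^2&\text{if }F\equiv1\pmod4,\\
m(m+2)&\text{if }F\equiv3\pmod4.
\end{cases}
\]
When $m=3$, these are the values $F=5$, $7$ and $11$. Lemma~\ref{lem:lattice} applies only to tessellations whose geodesics fall into two families of disjoint simple curves. To treat the remaining range, one would like to know whether every tessellation carrying a function $w$ as in Lemma~\ref{lem:weight} is a quotient of $I_{p,v}$ for that same $v$.

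\end{document}
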